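\documentclass[english]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\begin{document}

\title{A short proof of the Ma--Zang theorem on isolated singularities of quasi-linear elliptic inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Ma and Zang's classification of the positive solutions of
\[
0\le-\Delta_p u\le\tau u^{\frac{n(p-1)}{n-p}},\qquad 1<p<n,
\]
near an isolated singularity, including the asymptotic symmetry and the sharp logarithmic lower bound. The proof uses no nonlinear potential theory.
\end{abstract}

\section{Introduction}

Much of what is known about isolated singularities of quasi-linear equations grew out of two papers of Serrin \cite{Se64,Se65}. To recall his result, fix $1<p<n$ and write $B_r=B(0,r)\subset\mathbb R^n$,
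\[
\Delta_pu={\rm div}(|\nabla u|^{p-2}\nabla u),\qquad
\eta=\frac{n-p}{p-1},\qquad q=\frac{n(p-1)}{n-p}.
\]
Thus $\eta q=n$ and $q-(p-1)=p/\eta$. For the $p$-Laplacian, the result of \cite{Se65} reads as follows.

\begin{thm}\label{serrin}
Let $u$ be a positive continuous solution of $-\Delta_pu=Vu^{p-1}$ in $B_1\setminus\{0\}$, where $V\in L^s(B_1)$ for some $s>n/p$. If the singularity at $0$ is not removable, then $|x|^\eta u(x)$ lies between two positive constants near $0$.
\end{thm}

This theorem covers the equation $-\Delta_pu=u^\sigma$ for $p-1<\sigma<q$. We are concerned with the endpoint inequality
\begin{equation}\label{main}
0\le-\Delta_pu\le\tau u^{q}\quad\text{in }B_1\setminus\{0\},\qquad\tau>0,
\end{equation}
for which Theorem \ref{serrin} is not available and a third kind of behavior appears.

For $p=2$, Aviles \cite{Av} showed that the singular solutions of $-\Delta u=u^{n/(n-2)}$ are smaller than the fundamental solution by a logarithmic factor, and Taliaferro \cite{Ta01,Ta06} treated the inequality. For general $p$, the radial solutions of the equation were described by Guedda and V\'eron \cite{GV}. Ma and Zang then settled the case of \eqref{main}, with no symmetry assumption. Put
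\[
\underline u(r)=\min_{\partial B_r}u,\qquad\bar u(r)=\max_{\partial B_r}u.
\]
The purpose of this paper is to give a simpler proof of their main theorem.

\begin{thm}[{\cite[Theorem 1.2]{MZ}}]\label{mainthm}
Every positive solution $u\in C^1(B_1\setminus\{0\})$ of \eqref{main} satisfies
\begin{equation}\label{sym}
\lim_{x\to0}\frac{u(x)}{\underline u(|x|)}=1
\end{equation}
and has exactly one of the following three properties.
\begin{enumerate}
\item $u$ extends to a $C^{1,\alpha}$ function near $0$, for some $\alpha>0$.
\item $|x|^\eta u(x)\to m\in(0,\infty)$ as $x\to0$.
\item $|x|^\eta u(x)\to0$ as $x\to0$, and
\[
\liminf_{x\to0}\Big(\log\frac1{|x|}\Big)^{\eta/p}|x|^\eta u(x)\ge\Big(\frac{(n-p)\eta^{p-1}}{p\tau}\Big)^{\eta/p}.
\]
\end{enumerate}
\end{thm}

\begin{rmk}
In \cite{MZ} the solution is of class $C^2$. We never use second derivatives. By Theorem \ref{reg} below, the class $C^1$ contains all locally bounded weak solutions.
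\end{rmk}

A few more lines give two refinements. The first was proved in \cite[Theorem 1.3]{MZ} for functions $\kappa$ built from iterated logarithms. The second is due to Ma and Zang \cite{MZ2} and to Xu and Yang \cite{XY}.

\begin{thm}\label{refine}
Let $u$ be as in Theorem \ref{mainthm}.
\begin{enumerate}
\item[(a)] Suppose that $-\Delta_pu\le\kappa(u)u^q$ on the set $\{u>s_0\}$, where $s_0>0$ and $\kappa$ is positive and nonincreasing with $\int_{s_0}^\infty\kappa(s)\frac{ds}{s}<\infty$. Then Item 3 is impossible.
\item[(b)] Suppose that $-\Delta_pu=\tau u^q$. Then Item 2 is impossible, and in Item 3 the lower limit is a limit, equal to the stated constant.
\end{enumerate}
\end{thm}

The proof of Theorem \ref{mainthm} in \cite{MZ} uses the Wolff potential estimates of Kilpel\"ainen and Mal\'y \cite{KM}, the asymptotics of $p$-superharmonic functions outside a thin set \cite{LMQZ}, a Moser iteration, the classification of positive $p$-harmonic functions in $\mathbb R^n\setminus\{0\}$, and a phase-plane analysis of the nonsmooth function $\bar u$. Xu and Yang \cite{XY} recast the last step in terms of $BV$ functions. The work closest to ours is Ma and Zang's later paper on systems \cite{MZ3}, whose method also applies to a single inequality. There $\bar u$ is replaced by the mass of $-\Delta_pu$ in $B_r$. The solution is compared with a radial Wolff potential of this mass by means of the estimates of \cite{KM} and a dyadic absorption argument, and the classification in $\mathbb R^n\setminus\{0\}$ is again used.

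We keep the idea of following the mass, in the form of the flux of $u$ through $\partial B_r$, but need none of the tools just listed. We quote only the Harnack inequality, the interior $C^{1,\alpha}$ estimate and the classical maximum principles, which are recalled in Section \ref{S2}. The argument runs as follows.

Section \ref{S3} bounds $|x|^\eta u$ by a blow-up argument. The blow-up is the one in \cite[Section 2]{MZ3}, based on the point selection of \cite{PQS}. We conclude it with the ordinary Liouville theorem in place of a potential estimate.

Section \ref{S4} proves \eqref{sym} for all three types of solution at once. Combining dilations with the strong comparison principle is an idea of Kichenassamy and V\'eron \cite{KV}; see Fraas and Pinchover \cite{FP} for equations with a potential. We dilate along radii that realize $\limsup\bar u/\underline u$. For such a limit, Hadamard's three-spheres convexity gives radial symmetry in a few lines.

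In Sections \ref{S5} and \ref{S6} we return to the ordinary spherical mean. It does not commute with $\Delta_p$, but the convergence in Section \ref{S4} holds in $C^1$, and so the mean and the flux solve a first order system up to small errors. One quotient formed from them obeys a logistic equation, and hence tends to $0$ or $1$. These two limits give Items 1 and 3. Such systems are familiar when the operator is linear; see \cite[Section 4.2]{CR} for a recent example.

Section \ref{S7} contains the proof of Theorem \ref{refine}.

\section{Preliminaries}\label{S2}

Throughout this section $\Omega\subset\mathbb R^n$ is a domain.

\begin{Def}
For $v\in W^{1,p}_{loc}(\Omega)$ and $f\in L^1_{loc}(\Omega)$, the equation $-\Delta_pv=f$ means that
\[
\int_\Omega|\nabla v|^{p-2}\nabla v\cdot\nabla\varphi=\int_\Omega f\varphi\qquad\text{for all }\varphi\in C_0^\infty(\Omega).
\]
A continuous solution with $f=0$ is called $p$-harmonic. The inequality \eqref{main} means that $-\Delta_pu=g$ in $B_1\setminus\{0\}$ for a function $g$ with $0\le g\le\tau u^q$.
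\end{Def}

For example, $a|x|^{-\eta}+b$ is $p$-harmonic in $\mathbb R^n\setminus\{0\}$ for all real $a,b$.

\begin{thm}[{\cite[Theorems 1, 5 and 8]{Se64}}]\label{harnack}
Let $0\le v\in W^{1,p}_{loc}(\Omega)$ solve $-\Delta_pv=Vv^{p-1}$, where $\|V\|_{L^n(\Omega)}\le\Lambda$. Then $v$ has a continuous representative, and for every compact $K\subset\Omega$,
\[
\max_Kv\le C(n,p,\Lambda,K,\Omega)\min_Kv.
\]
\end{thm}

Applied to dilations of $v-\inf v$, this gives Liouville's theorem: a nonnegative $p$-harmonic function in $\mathbb R^n$ is constant.

\begin{thm}[\cite{DB,To}]\label{reg}
Let $v\in W^{1,p}_{loc}(\Omega)$ satisfy $|v|+|\Delta_pv|\le\Lambda$, and let $K\subset\Omega$ be a closed ball. Then $\|v\|_{C^{1,\alpha}(K)}\le C$, where $\alpha>0$ and $C$ depend only on $n,p,\Lambda,K,\Omega$.
\end{thm}

By the Arzel\`a--Ascoli theorem, this has the following consequence.

\begin{cor}\label{compact}
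Suppose that on every open $D\Subset\Omega$ the functions $v_k\in C^1(D)$ are defined for large $k$, that $v_k$ and $\Delta_pv_k$ are uniformly bounded in $D$, and that $\Delta_pv_k\to0$ in $L^1(D)$. Then a subsequence converges in $C^1_{loc}(\Omega)$ to a $p$-harmonic function.
\end{cor}

Finally we recall two standard comparison principles.

\begin{lem}\label{comparison}
Let $v$ and $h$ be $p$-harmonic in $\Omega$.
\begin{enumerate}
\item If $D\Subset\Omega$ is a domain and $v\ge h$ on $\partial D$, then $v\ge h$ in $D$.
\item Suppose that $h$ is constant or has no critical point. If $v\ge h$ in $\Omega$, with equality at some point, then $v\equiv h$.
\end{enumerate}
\end{lem}

\begin{proof}
Item 1 is \cite[Theorem 2.15]{Li}. If $h$ is constant, Item 2 follows from Theorem \ref{harnack} applied to $v-h$. Otherwise $\nabla v=\nabla h\ne0$ at every contact point. Near such a point ${\rm div}(A\nabla(v-h))=0$, where $A(x)$ is the average of the Jacobian of $z\mapsto|z|^{p-2}z$ over the segment from $\nabla h(x)$ to $\nabla v(x)$. This matrix is continuous and positive definite there. By the linear strong maximum principle \cite[Theorem 8.19]{GT}, the closed set $\{v=h\}$ is also open.
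\end{proof}

\section{Boundedness of $|x|^\eta u(x)$}\label{S3}

From now on $u$ is as in Theorem \ref{mainthm}, and constants $C$ may depend on $u$. Let
\[
g=-\Delta_pu,\qquad X=-|\nabla u|^{p-2}\nabla u\qquad\text{in }B_1\setminus\{0\}.
\]
The field $X$ is continuous and ${\rm div}X=g$ is locally bounded. By mollifying $X$, one sees that the divergence theorem holds on annuli for $\varphi X$, with $\varphi$ any Lipschitz function. With $\omega=|\mathbb S^{n-1}|$ and $\nu=x/|x|$, define the flux of $u$ by
\[
F(r)=\frac1{\omega\eta^{p-1}}\int_{\partial B_r}X\cdot\nu.
\]
The normalization is such that $a|x|^{-\eta}+b$ has flux $a^{p-1}$ when $a\ge0$. The function $F$ is locally Lipschitz in $(0,1)$, and
\begin{equation}\label{Fprime}
F'(r)=\frac1{\omega\eta^{p-1}}\int_{\partial B_r}g\ge0\qquad\text{for a.e. }r.
\end{equation}
We also fix smooth cut-off functions $0\le\zeta_\varepsilon\le1$, equal to $0$ in $B_\varepsilon$ and to $1$ outside $B_{2\varepsilon}$, with $|\nabla\zeta_\varepsilon|\le2/\varepsilon$. Since $p<n$, we have $\|\nabla\zeta_\varepsilon\|_{L^p}\to0$ as $\varepsilon\to0$.

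The first lemma goes back to Bidaut-V\'eron \cite{BV}. We include the usual truncation argument.

\begin{lem}\label{trunc}
We have $F\ge0$ and $g\in L^1(B_{1/2})$. Moreover,
\begin{equation}\label{weak}
|\{x\in B_{1/2}:u(x)\ge\lambda\}|\le C\lambda^{-q}\qquad\text{for all }\lambda>0.
\end{equation}
\end{lem}

\begin{proof}
Apply the divergence theorem to $\zeta_\varepsilon^p(\lambda-u)_+X$ in $B_r$, where $2\varepsilon<r<1$. Since $g\ge0$, Young's inequality gives
\begin{align*}
\int_{\partial B_r}(\lambda-u)_+X\cdot\nu
&\ge\int_{B_r\cap\{u<\lambda\}}\Big(\zeta_\varepsilon^p|\nabla u|^p-p\lambda\zeta_\varepsilon^{p-1}|\nabla u|^{p-1}|\nabla\zeta_\varepsilon|\Big)\\
&\ge\frac12\int_{B_r\cap\{u<\lambda\}}\zeta_\varepsilon^p|\nabla u|^p-C\lambda^p\|\nabla\zeta_\varepsilon\|_{L^p}^p.
\end{align*}
Letting $\varepsilon\to0$, we get
\begin{equation}\label{energy}
\frac12\int_{B_r\cap\{u<\lambda\}}|\nabla u|^p\le\int_{\partial B_r}(\lambda-u)_+X\cdot\nu.
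\end{equation}
Dividing by $\lambda$ and letting $\lambda\to\infty$ shows that $F(r)\ge0$. Hence $\int_{B_{1/2}}g\le\omega\eta^{p-1}F(1/2)$ by \eqref{Fprime}.

It suffices to prove \eqref{weak} for $\lambda>2\bar u(1/2)$. By \eqref{energy} with $r=1/2$, the bounded function $\psi=(\min\{u,\lambda\}-\lambda/2)_+$ satisfies $\int_{B_{1/2}}|\nabla\psi|^p\le C\lambda$. It belongs to $W^{1,p}_0(B_{1/2})$, as the limit of $\zeta_\varepsilon\psi$. Sobolev's inequality now gives
\[
(\lambda/2)^p\,|\{x\in B_{1/2}:u(x)\ge\lambda\}|^{\frac{n-p}{n}}\le C\lambda,
\]
which is \eqref{weak}.
\end{proof}

\begin{lem}\label{bound}
We have $u(x)\le C|x|^{-\eta}$ in $B_{1/2}\setminus\{0\}$.
\end{lem}

\begin{proof}
Otherwise $|x_k|^\eta u(x_k)\to\infty$ for some $x_k\to0$. Let $d_k(x)=\frac12|x_k|-|x-x_k|$, and let $z_k$ maximize $d_k^\eta u$ over the closed ball $\{d_k\ge0\}$. Put
\[
\rho_k=u(z_k)^{-1/\eta},\qquad R_k=\frac{d_k(z_k)}{2\rho_k},\qquad v_k(\xi)=\rho_k^\eta\,u(z_k+\rho_k\xi).
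\]
Then $(2R_k)^\eta=d_k(z_k)^\eta u(z_k)\ge d_k(x_k)^\eta u(x_k)\to\infty$. In $B(z_k,\rho_kR_k)$ we have $d_k\ge d_k(z_k)/2$, and hence $u\le2^\eta u(z_k)$. So $v_k(0)=1$, and in $B_{R_k}$
\[
0<v_k\le2^\eta,\qquad 0\le-\Delta_pv_k=\rho_k^n\,g(z_k+\rho_k\xi)\le\tau v_k^q\le2^n\tau.
\]
By Lemma \ref{trunc}, $\int_{B_{R_k}}|\Delta_pv_k|\le\int_{B_{2|x_k|}}g\to0$. By Corollary \ref{compact} and Liouville's theorem, a subsequence of $v_k$ tends to $1$ locally uniformly in $\mathbb R^n$. This is impossible, because \eqref{weak} gives
\[
|\{\xi\in B_{R_k}:v_k(\xi)\ge\tfrac12\}|\le\rho_k^{-n}\,C\big(\tfrac12\rho_k^{-\eta}\big)^{-q}=2^qC.\qedhere
\]
\end{proof}

\section{Asymptotic symmetry of the singularity}\label{S4}

Let $U(r)$ be the mean value of $u$ over $\partial B_r$, and let
\[
u_r(\xi)=\frac{u(r\xi)}{U(r)}.
\]
The goal of this section is the following $C^1$ form of \eqref{sym}.

\begin{thm}\label{symthm}
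We have $\bar u(r)/\underline u(r)\to1$ as $r\to0$. Moreover, every sequence $r_k\to0$ has a subsequence along which
\[
u_{r_k}\to a|\xi|^{-\eta}+1-a\quad\text{in }C^1_{loc}(\mathbb R^n\setminus\{0\}),\qquad\text{for some }a\in[0,1].
\]
\end{thm}

We first check that limits exist.

\begin{lem}\label{limits}
Every sequence $r_k\to0$ has a subsequence along which $u_{r_k}$ converges in $C^1_{loc}(\mathbb R^n\setminus\{0\})$ to a positive $p$-harmonic function.
\end{lem}

\begin{proof}
Let $V=g/u^{p-1}$, so that $0\le V\le\tau u^{p/\eta}$. Lemma \ref{bound} gives $V\le C|x|^{-p}$ in $B_{1/2}\setminus\{0\}$. Also, as noted in \cite[Section 3]{MZ},
\[
V^{n/p}=V\cdot V^{(n-p)/p}\le CVu^{p-1}=Cg.
\]
Now $-\Delta_pu_r=V_ru_r^{p-1}$ with $V_r(\xi)=r^pV(r\xi)$. For fixed $R$ and $r\to0$,
\[
0\le V_r\le C|\xi|^{-p}\quad\text{in }B_R\setminus\{0\},\qquad
\int_{B_R}V_r^{n/p}=\int_{B_{rR}}V^{n/p}\le C\int_{B_{rR}}g\to0.
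\]
Since $u_r$ has mean $1$ on $\partial B_1$, Theorem \ref{harnack} bounds it above and below by positive constants on each compact annulus, uniformly for small $r$. On such an annulus $\Delta_pu_r$ is therefore bounded and tends to $0$ in $L^1$. Corollary \ref{compact} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{symthm}]
Let
\[
L=\limsup_{r\to0}\frac{\bar u(r)}{\underline u(r)},
\]
which is finite by Lemma \ref{limits}. Let $v$ be any limit given by that lemma. We regard its spherical maximum $\bar v$ and minimum $\underline v$ as functions of $s=|\xi|^{-\eta}\in(0,\infty)$. The definition of $L$ gives $\bar v\le L\underline v$. Affine functions of $s$ are $p$-harmonic, so comparison on annuli shows that $\bar v$ lies below its chords and $\underline v$ lies above its chords. That is,
\begin{equation}\label{hadamard}
\bar v\text{ is convex in }s,\qquad\underline v\text{ is concave in }s.
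\end{equation}

First choose $r_k$ with $\bar u(r_k)/\underline u(r_k)\to L$. Then the convex function $\bar v-L\underline v\le0$ vanishes at the interior point $s=1$, so it vanishes identically. Thus $\underline v=\bar v/L$ is both concave and convex, say $\underline v=as+b$. This means that the $p$-harmonic function $a|\xi|^{-\eta}+b$ touches $v$ from below. By Item 2 of Lemma \ref{comparison} the two coincide. Hence $v$ is radial and $L=1$.

Since $L=1$, every limit $v$ has $\bar v=\underline v$, and so is of the form $as+b$ by \eqref{hadamard}. Positivity gives $a,b\ge0$, and the mean over $\partial B_1$ gives $a+b=1$.
\end{proof}

\section{The limit of $|x|^\eta u(x)$}\label{S5}

We now take $t=\log\frac1r$ as the variable and write a dot for $\frac{d}{dt}=-r\frac d{dr}$. All limits are taken as $t\to\infty$. Put
\[
w=r^\eta U,\qquad y=\frac F{w^{p-1}}.
\]
Then $w>0$ is $C^1$, and it is bounded for large $t$ by Lemma \ref{bound}. The functions $F\ge0$ and $y\ge0$ are locally Lipschitz, and formulas for their derivatives hold almost everywhere. By Theorem \ref{symthm},
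\begin{equation}\label{uw}
|x|^\eta u(x)=(1+o(1))\,w\qquad\text{uniformly on }\partial B_r.
\end{equation}

\begin{lem}\label{system}
We have $\limsup y\le1$, and
\begin{gather}
\frac{\dot w}{w}+\eta=\frac{\dot U}U=\eta\,y^{\frac1{p-1}}+o(1),\label{wdot}\\
0\le-\dot F\le(1+o(1))\,\tau\eta^{1-p}w^q.\label{Fdot}
\end{gather}
\end{lem}

\begin{proof}
The first equality in \eqref{wdot} holds because $w=e^{-\eta t}U$. By scaling, $y$ is the flux of $u_r$ through $\partial B_1$, and $\dot U/U$ is the mean of $-\nabla u_r\cdot\nu$ over $\partial B_1$. So by Theorem \ref{symthm}, every sequence $t_k\to\infty$ has a subsequence along which
\[
y\to a^{p-1}\quad\text{and}\quad\dot U/U\to\eta a,
\]
with the same $a\in[0,1]$. This proves \eqref{wdot} and $\limsup y\le1$. Finally, \eqref{Fprime} gives
\[
0\le-\dot F=\frac r{\omega\eta^{p-1}}\int_{\partial B_r}g\le\tau\eta^{1-p}r^n\bar u(r)^q,
\]
and \eqref{Fdot} follows from \eqref{uw} and $\eta q=n$.
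\end{proof}

\begin{cor}\label{limitm}
The limit $m=\lim_{x\to0}|x|^\eta u(x)\in[0,\infty)$ exists, and $F\to m^{p-1}$.
\end{cor}

\begin{proof}
Being nonnegative and nonincreasing in $t$, $F$ has a limit $m^{p-1}$ with $m\ge0$. Multiplying \eqref{wdot} by the bounded function $w$, we find
\[
\dot w+\eta w=\eta F^{\frac1{p-1}}+o(1)\to\eta m.
\]
Integration against $e^{\eta t}$ gives $w\to m$. Now use \eqref{uw}.
\end{proof}

If $m>0$, this is Item 2 of Theorem \ref{mainthm}.

\section{Removability or the logarithmic lower bound, when $m=0$}\label{S6}

The remaining case is decided by the limit of $y$.

\begin{lem}\label{dichotomy}
If $m=0$, then either $y\to0$ or $y\to1$.
\end{lem}

\begin{proof}
Since $w\to0$ and $q>p-1$, \eqref{Fdot} gives $\dot F/w^{p-1}\to0$. As $y$ is bounded, \eqref{wdot} yields
\[
\dot y=\frac{\dot F}{w^{p-1}}-(p-1)\,y\,\frac{\dot w}w=(n-p)\,y\big(1-y^{\frac1{p-1}}\big)+o(1).
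\]
Suppose that $y\not\to0$, and let $0<\delta<\min\{\frac12,\limsup y\}$. There are $c>0$ and $T$ such that $\dot y\ge c$ at almost every $t\ge T$ with $y(t)\in[\delta,1-\delta]$. After time $T$, therefore, $y$ cannot cross any subinterval of $[\delta,1-\delta]$ downwards, nor stay in $[\delta,1-\delta]$ forever. Since $y(t_0)>\delta$ for some $t_0\ge T$, it follows that $y\ge1-\delta$ for all large $t$. As $\delta$ is arbitrarily small and $\limsup y\le1$, we get $y\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Theorem \ref{symthm} gives \eqref{sym}. The three items exclude one another: $u$ is bounded near $0$ only in Item 1, and $m>0$ only in Item 2. By Corollary \ref{limitm}, it remains to show that Item 1 or Item 3 holds when $m=0$.

\emph{Suppose that $y\to1$.} Then $F>0$ for large $t$, and $w^q=(1+o(1))F^{\frac n{n-p}}$. So \eqref{Fdot} gives
\begin{equation}\label{key}
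\frac d{dt}F^{-\frac p{n-p}}=\frac p{n-p}\,F^{-\frac n{n-p}}\,(-\dot F)\le(1+o(1))\frac{p\tau}{(n-p)\eta^{p-1}}.
\end{equation}
We integrate and use $F^{-\frac p{n-p}}=(1+o(1))w^{-p/\eta}$ to obtain
\[
\limsup_{t\to\infty}\frac{w^{-p/\eta}}t\le\frac{p\tau}{(n-p)\eta^{p-1}}.
\]
In view of \eqref{uw}, this is Item 3.

\emph{Suppose that $y\to0$.} Then $\dot U/U\to0$ by \eqref{wdot}, so $U=O(r^{-\delta})$ for every $\delta>0$. By Theorem \ref{symthm}, $u_r$ and $\nabla u_r$ remain bounded on $\partial B_1$ as $r\to0$. Hence
\[
u(x)+|x||\nabla u(x)|\le C_\delta|x|^{-\delta}\qquad\text{in }B_{1/2}\setminus\{0\}.
\]
Taking $\delta$ small and using $p<n$, we see that $u\in W^{1,p}(B_{1/2})$, and that $g\le\tau u^q$ and $V=g/u^{p-1}\le\tau u^{p/\eta}$ belong to $L^n(B_{1/2})$. Test the equation with $\zeta_\varepsilon\varphi$, where $\varphi\in C_0^\infty(B_{1/2})$. Since
\[
\int|X||\nabla\zeta_\varepsilon|\le\|\nabla u\|_{L^p(B_{1/2})}^{p-1}\|\nabla\zeta_\varepsilon\|_{L^p}\to0\qquad\text{as }\varepsilon\to0,
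\]
the equation $-\Delta_pu=Vu^{p-1}$ holds in the whole ball $B_{1/2}$. By Theorem \ref{harnack}, $u$ is bounded near $0$. Then so is $g$, and Theorem \ref{reg} gives Item 1.
\end{proof}

\section{Proof of Theorem \ref{refine}}\label{S7}

By Section \ref{S6}, Item 3 holds exactly when $m=0$ and $y\to1$. Both statements can then be read off from \eqref{Fdot} and \eqref{key}.

\begin{proof}[Proof of Theorem \ref{refine}]
(a) If Item 3 holds, then $\underline u(r)\ge e^{\eta t/2}>s_0$ for large $t$. So we may replace $\tau$ by $\kappa(e^{\eta t/2})$ in \eqref{Fdot} and \eqref{key}. This function of $t$ is integrable at infinity, and hence $F^{-\frac p{n-p}}$ stays bounded. But $F\to0$ by Corollary \ref{limitm}, a contradiction.

(b) If $g=\tau u^q$, then \eqref{Fprime} and \eqref{uw} give $-\dot F=(1+o(1))\tau\eta^{1-p}w^q$. If $m>0$, this forces $F\to-\infty$, contrary to $F\ge0$. In the case of Item 3, \eqref{key} becomes an equality, and integrating it gives the limit.
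\end{proof}

\begin{thebibliography}{99}

\bibitem{Av} P. Aviles, \emph{Local behavior of solutions of some elliptic equations}, Comm. Math. Phys. 108 (1987), 177--192.

\bibitem{BV} M.-F. Bidaut-V\'eron, \emph{Local and global behavior of solutions of quasilinear equations of Emden--Fowler type}, Arch. Rational Mech. Anal. 107 (1989), 293--324.

\bibitem{DB} E. DiBenedetto, \emph{$C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations}, Nonlinear Anal. 7 (1983), 827--850.

\bibitem{FP} M. Fraas and Y. Pinchover, \emph{Positive Liouville theorems and asymptotic behavior for $p$-Laplacian type elliptic equations with a Fuchsian potential}, Confluentes Math. 3 (2011), 291--323.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{GV} M. Guedda and L. V\'eron, \emph{Local and global properties of solutions of quasilinear elliptic equations}, J. Differential Equations 76 (1988), 159--189.

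\bibitem{KV} S. Kichenassamy and L. V\'eron, \emph{Singular solutions of the $p$-Laplace equation}, Math. Ann. 275 (1986), 599--615.

\bibitem{KM} T. Kilpel\"ainen and J. Mal\'y, \emph{The Wiener test and potential estimates for quasilinear elliptic equations}, Acta Math. 172 (1994), 137--161.

\bibitem{Li} P. Lindqvist, \emph{Notes on the $p$-Laplace equation}, 2nd ed., University of Jyv\"askyl\"a, 2017.

\bibitem{LMQZ} H. Liu, S. Ma, J. Qing and S. Zhong, \emph{On the asymptotic behavior of $p$-superharmonic functions at singularities}, arXiv:2310.11610.

\bibitem{MZ} S. Ma and S. Zang, \emph{Isolated singularities of solutions of certain quasi-linear elliptic inequalities}, arXiv:2505.12604.

\bibitem{MZ2} S. Ma and S. Zang, \emph{Isolated singularities of certain quasi-linear elliptic inequalities II}, arXiv:2610.29113.

\bibitem{MZ3} S. Ma and S. Zang, \emph{Sharp bounds and asymptotic profiles for Lane--Emden systems at the Serrin threshold}, arXiv:2611.03483.

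\bibitem{PQS} P. Pol\'a\v cik, P. Quittner and P. Souplet, \emph{Singularity and decay estimates in superlinear problems via Liouville-type theorems, I}, Duke Math. J. 139 (2007), 555--579.

\bibitem{Se64} J. Serrin, \emph{Local behavior of solutions of quasi-linear equations}, Acta Math. 111 (1964), 247--302.

\bibitem{Se65} J. Serrin, \emph{Isolated singularities of solutions of quasi-linear equations}, Acta Math. 113 (1965), 219--240.

\bibitem{Ta01} S. D. Taliaferro, \emph{Isolated singularities of nonlinear elliptic inequalities}, Indiana Univ. Math. J. 50 (2001), 1885--1897.

\bibitem{Ta06} S. D. Taliaferro, \emph{Isolated singularities of nonlinear elliptic inequalities. II. Asymptotic behavior of solutions}, Indiana Univ. Math. J. 55 (2006), 1791--1812.

\bibitem{To} P. Tolksdorf, \emph{Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations 51 (1984), 126--150.

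\bibitem{XY} M. Xu and H. Yang, \emph{Isolated singularities of weak solutions to the Serrin-critical $p$-Laplace equation}, arXiv:2610.23045.

\bibitem{CR} \emph{Isolated singularities of the CR Yamabe equation on the Heisenberg group}, preprint, arXiv:2612.23973.

\end{thebibliography}

\end{document}
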